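\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\ip[2]{\langle{#1},{#2}\rangle}
\newcommand\pl{\partial}
\newcommand\Sm{\Sigma}
\newcommand\hS{\hat\Sigma}
\newcommand\Gm{\Gamma}
\newcommand\Om{\Omega}
\newcommand\dt{\delta}
\newcommand\vep{\varepsilon}
\newcommand\kp{\kappa}
\newcommand\CC{\mathcal{C}}
\newcommand\CG{\mathcal{G}}
\newcommand\CR{\mathcal{R}}
\newcommand\CA{\mathcal{A}}
\newcommand{\II}{{\mathrm I}\!{\mathrm I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Strongly stable minimal submanifolds]{A short proof of the dynamical stability of strongly stable minimal submanifolds}
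\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Tsai and Wang that a strongly stable minimal submanifold is locally unique and is $\CC^1$ dynamically stable under the mean curvature flow. The flow is written as an equation for a normal section, and the scalar maximum principle is applied to that section and its derivatives. The only results quoted are the formula for the Jacobi operator and short-time existence and uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{TW}, Tsai and Wang extended their work on manifolds of special holonomy \cite{TW0} to minimal submanifolds $\Sm$ of an arbitrary Riemannian manifold. Their hypothesis concerns the Jacobi operator $\nabla^*\nabla+\CR-\CA$ of $\Sm$. They call $\Sm$ \emph{strongly stable} if the zeroth order part $\CR-\CA$ is positive definite at every point. Examples include totally geodesic submanifolds in negative curvature, and special Lagrangians of positive Ricci curvature \cite[Proposition A]{TW}. The purpose of this paper is to simplify the proofs of their two theorems.

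\begin{thmA}
A compact, strongly stable minimal submanifold $\Sm^n\subset(M,g)$ has a tubular neighborhood in which every compact minimal submanifold of dimension at least $n$ is contained in $\Sm$.
\end{thmA}

\begin{thmB}
Suppose in addition that $\Sm$ is oriented. Then the mean curvature flow of any submanifold sufficiently $\CC^1$ close to $\Sm$ is smooth for all time, and converges to $\Sm$ smoothly and exponentially.
\end{thmB}

See Theorems \ref{uniqueness} and \ref{longtime} for the precise statements. As in \cite{TW}, the initial submanifold may have any number of sheets over $\Sm$, and the required closeness does not depend on that number.

The proof in \cite{TW} follows the squared distance $\psi$ to $\Sm$, a slope function $*\Om$, and the second fundamental form along the flow. It needs expansions of adapted frames near $\Sm$, estimates for two derivatives of the form $\Om$, tensor evolution equations, and a Moser iteration. Lotay and Schulze \cite{LS} gave a short argument for enhanced Brakke flows starting from currents homologous to $\Sm$ of mass less than $2\operatorname{vol}(\Sm)$. It takes the Hessian estimate \cite[Proposition 4.1]{TW} as input, uses Brakke's regularity theorem, and yields smoothness for large time. Naito \cite{Naito}, as explained in \cite[\S6.2]{TW}, assumes only that the Jacobi operator is positive, but needs a section that is small in $H^r$ with $r>\frac n2+2$. One could also try to combine his theorem with the smoothing estimates for small Lipschitz data \cite{W2,KL}. That route rests on both theories, and its threshold would a priori depend on the number of sheets.

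We use none of these results. We write the flow as the graph of a normal section $u$, and put $v=(u,\nabla u)$. Then $u$ solves a system whose principal part $P=\pl_t-a^{ij}\nabla^2_{ij}$ is scalar. While $v$ is small,
\[
P|u|^2\le -c_0|v|^2\qquad\text{and}\qquad P|v|^2\le C_0|v|^2-|\nabla v|^2 .
\]
The first inequality holds because the linearization of the system is given by the Jacobi operator. The second holds because $u=0$ is a solution; this observation replaces the curvature cancellations of \cite[\S5]{TW}. The first inequality gives Theorem A. A linear combination of the two gives exponential decay in $\CC^1$. A single maximum principle lemma then bounds all higher derivatives, so that not even Schauder estimates are needed beyond short-time existence.

The tools are not new. The graphical formulation is used in \cite{Simon,Naito}, and in \cite[\S6.2 and Appendix C]{TW} for data that are already controlled in $\CC^2$. Deducing uniqueness from the convexity of $\psi$, and adding a multiple of $\psi$ to a slope function, are ideas of \cite{TW0,TW}. Lemma \ref{quotient} is a form of the Bernstein technique used by Ecker and Huisken \cite{EH}, and in higher codimension in \cite{W1,W2,TW}. Our contribution is to run the whole argument on the section $u$ from time zero, which removes the geometric computations. In \S\ref{sec_strict}, which is not needed for Theorems A and B, the same estimates show that positivity of the Jacobi operator suffices for one-sheeted $\CC^1$ perturbations.

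\section{Local geometry and the flow of graphs}

\subsection{Notations}

All submanifolds are smooth, compact and without boundary. The minimal submanifold $\Sm^n\subset M^{n+m}$ is embedded, and we take it to be connected, since components can be treated separately. Other submanifolds may be immersed. Let $N$ be the normal bundle of $\Sm$. We write $\nabla$ for the connection on $N$-valued tensors given by the normal connection and the Levi-Civita connection of $\Sm$, and $\Delta=\tr\nabla^2$.

Fix $\vep>0$ such that the normal exponential map identifies $\{y\in N:|y|<2\vep\}$ with a tubular neighborhood of $\Sm$. Let $\pi$ be the projection to $\Sm$, and set $U_r=\{|y|<r\}$ and $\psi=|y|^2$. If $\Sm$ is oriented, $\Om$ denotes the parallel transport of its volume form along normal geodesics. For an oriented $n$-dimensional submanifold $\Gm\subset U_\vep$, the function $*\Om\le1$ is the value of $\Om$ on the unit oriented tangent planes of $\Gm$.

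By the second variation formula \cite[\S3.2]{Simons}, the derivative of the mean curvature vector of $\Sm$ along a normal variation $u$ is $-Ju$, where
\begin{equation}\label{jacobi}
Ju=-\Delta u+Qu,\qquad Q=\CR-\CA .
\end{equation}
Here $\CR(u)=\sum_i(R(e_i,u)e_i)^\perp$ and $\CA(u)=\sum_{i,j}\ip{\II(e_i,e_j)}{u}\,\II(e_i,e_j)$, for an orthonormal frame $\{e_i\}$ of $\Sm$. Strong stability means that, for some $c_0\in(0,1]$,
\begin{equation}\label{sstable}
\ip{Qy}{y}\ge c_0|y|^2\qquad\text{for all }y\in N .
\end{equation}

\subsection{Nearby submanifolds as graphs}

The $1$-jet $v=(u,\nabla u)$ of a section $u$ of $N$ is a section of
\[
E=N\oplus(T^*\Sm\otimes N) .
\]
Its value at a point determines the tangent plane $L(v)$ of the graph of $u$. The map $v\mapsto L(v)$ is a diffeomorphism from the part of $E$ where $|u|<2\vep$ onto the open set of $n$-planes transverse to the fibers of $\pi$. Thus, for $0<\dt<\vep$, the set $\CG_\dt=\{L(v):|v|<\dt\}$ is an open neighborhood of $\{T_x\Sm:x\in\Sm\}$ in the Grassmann bundle of $M$.

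\begin{lem}\label{graph}
Let $\Sm$ be oriented. For every $\dt\in(0,\vep)$ there is $\kp>0$ with the following property. If an oriented $\Gm^n\subset U_\vep$ satisfies $1-*\Om+\psi<\kp$, then $\Gm$ is the graph of a section $u$ of the pullback of $N$ to a finite cover $\hS$ of $\Sm$, and $|v|<\dt$.
\end{lem}

\begin{proof}
On the compact space of oriented $n$-planes over $\overline{U}_\vep$, the function $1-\Om+\psi$ is continuous and nonnegative, and it vanishes only at tangent planes of $\Sm$. So it has a positive lower bound $\kp$ outside $\CG_\dt$. All tangent planes of $\Gm$ then lie in $\CG_\dt$. In particular $\pi:\Gm\to\Sm$ is a local diffeomorphism, hence a finite covering. Take $\hS=\Gm$.
\end{proof}

From now on, sections are defined over such a cover $\hS$, with all data pulled back from $\Sm$. Constants depend only on $M$, $\Sm$ and any indicated parameters. They come from pointwise bounds on $\Sm$, and so do not depend on the cover.

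\subsection{The equation}

Below, a smooth function of $v$ means a smooth tensor-valued function on the total space of $E$. It may thus depend on the base point.

\begin{lem}\label{equation}
The graphs of sections $u(\cdot,t)$ with $|u|<\vep$ have normal velocity equal to their mean curvature if and only if
\begin{equation}\label{flow}
\pl_tu=a^{ij}(v)\nabla^2_{ij}u+b(v) .
\end{equation}
Here $a$ and $b$ are smooth, $a$ is symmetric and positive definite, $a(0)$ is the inverse metric of $\Sm$, and
\begin{equation}\label{linear}
b(v)=-Qu+O(|v|^2) .
\end{equation}
\end{lem}

\begin{proof}
Use local coordinates $(x^i,y^\alpha)$ on $N$ that are linear on the fibers, and let $F(x)=(x,u(x))$. The second fundamental form $\II_{ij}$ of the graph is the normal part of
\[
\pl_i\pl_ju^\alpha\,\frac{\pl}{\pl y^\alpha}+\overline{\Gm}(\pl_iF,\pl_jF) ,
\]
where $\overline\Gm$ denotes the Christoffel symbols of $M$. The last term and the difference $\pl_i\pl_ju-\nabla^2_{ij}u$ are smooth functions of $v$. The tangent space to the fiber of $\pi$, which we identify with $N_x$, is complementary to $L(v)$. So orthogonal projection gives an isomorphism $\Pi_v:N_x\to L(v)^\perp$, which is smooth in $v$ and is the identity at $v=0$. Therefore
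\begin{equation}\label{second}
\II_{ij}=\Pi_v\big(\nabla^2_{ij}u+B_{ij}(v)\big)
\end{equation}
with $B$ smooth. It is globally defined, because the other terms in \eqref{second} are. Let $a(v)$ be the inverse of the induced metric of the graph, and let $b=a^{ij}B_{ij}$. Then $H=\Pi_v(a^{ij}\nabla^2_{ij}u+b)$, while the normal velocity is $\Pi_v(\pl_tu)$. This gives \eqref{flow}.

Since $\Sm$ is minimal, $b(0)=0$. Hence the derivative at $s=0$ of the mean curvature of the graph of $su$ is $\Delta u+Db(0)v$, where $Db$ is the derivative along the fibers of $E$. Comparison with \eqref{jacobi} shows that $Db(0)v=-Qu$, and Taylor's theorem gives \eqref{linear}.
\end{proof}

We quote two standard facts. A system of the form \eqref{flow} on a closed manifold, with smooth coefficients and $a$ symmetric and positive definite, has a unique smooth solution for a short time from each smooth initial section \cite[Main Theorem 1]{Baker}. The smooth mean curvature flow of a compact immersed submanifold is unique \cite[\S3.1]{Smoczyk}. Integrating the tangential velocity reparametrizes a solution of \eqref{flow} into this flow, on the same time interval. So it suffices to study \eqref{flow}.

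Given a solution $u$, define the linear operator
\[
P=\pl_t-a^{ij}(v)\nabla^2_{ij} ,
\]
so that $Pu=b(v)$. Fix $\dt_0<\min\{1,\vep\}$ such that $a(v)\ge\frac34a(0)$ for $|v|\le\dt_0$. In this range, every tensor $S$ satisfies
\begin{equation}\label{square}
P|S|^2=2\ip{S}{PS}-2a^{ij}\ip{\nabla_iS}{\nabla_jS}\le2\ip{S}{PS}-\tfrac32|\nabla S|^2 .
\end{equation}
Below, $\dt\le\dt_0$ is a small constant. Bounds on smooth functions of $v$ are always taken over $\{|v|\le\dt_0\}$, so they are unaffected by decreasing $\dt$.

\section{A convexity inequality and local uniqueness}

Strong stability enters only through the next lemma, which plays the role of \cite[Proposition 4.1]{TW}.

\begin{lem}\label{convex}
Assume \eqref{sstable}. If $\dt$ is small enough, any local solution of \eqref{flow} with $|v|<\dt$ satisfies $P|u|^2\le-c_0|v|^2$.
\end{lem}

\begin{proof}
By \eqref{square}, \eqref{linear} and \eqref{sstable},
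\[
P|u|^2\le-2c_0|u|^2-\tfrac32|\nabla u|^2+C|v|^3\le-\big(\tfrac32c_0-C\dt\big)|v|^2 .\qedhere
\]
\end{proof}

\begin{thm}[Theorem A]\label{uniqueness}
Let $\Sm^n\subset(M,g)$ be a compact, strongly stable minimal submanifold. There is $r>0$ such that every compact minimal submanifold $\Gm\subset U_r$ with $\dim\Gm\ge n$ is contained in $\Sm$.
\end{thm}

\begin{proof}
Take $\dt$ as in Lemma \ref{convex}. At points of $\Sm$ we have $\Hess\psi(X,X)=2|X^\perp|^2$. So $\tr_L\Hess\psi>0$ for every plane $L\subset T_xM$, $x\in\Sm$, of dimension at least $n$, except for $L=T_x\Sm$. By compactness there is $r>0$ such that any plane $L$ over $U_r$ with $\dim L\ge n$ and $\tr_L\Hess\psi\le0$ is an $n$-plane in $\CG_\dt$.

Let $\psi|_\Gm$ attain its maximum at $q$. Since $\Gm$ is minimal,
\[
\tr_{T_q\Gm}\Hess\psi=\Delta^\Gm\psi(q)\le0 .
\]
Hence $T_q\Gm\in\CG_\dt$, and near $q$ the submanifold $\Gm$ is the graph of a time-independent solution of \eqref{flow} with $|v|<\dt$. At the maximum of $|u|^2=\psi$, Lemma \ref{convex} gives $0\le P|u|^2\le-c_0|v|^2$. Thus $\psi(q)=0$.
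\end{proof}

\section{Derivative estimates for the stability theorem}

No stability assumption is made in this section. We write $\|\cdot\|$ for the supremum norm on $\hS$ at a fixed time.

\subsection{Differentiating the equation}

\begin{lem}\label{derivative}
Let $u$ solve \eqref{flow} with $|v|<\dt$, and put $z_k=|\nabla^kv|^2$. If $\dt$ is small enough, then
\begin{align}
Pz_0&\le-z_1+C_0z_0 ,\label{z0}\\
Pz_1&\le-z_2+C_1(1+z_1^2) ,\label{z1}
\end{align}
where $C_0$ and $C_1$ do not depend on $\dt$. If $k\ge2$, then wherever $z_1,\dots,z_{k-1}\le\mu$,
\begin{equation}\label{zk}
Pz_k\le-z_{k+1}+C_{k,\mu}\big(1+z_k^{3/2}\big) .
\end{equation}
\end{lem}

\begin{proof}
Let $*$ denote contractions of tensor products, and let $\mathrm{Rm}$ stand for the curvatures of $\Sm$ and $N$. Commuting derivatives gives, for any tensor $S$,
\begin{equation}\label{commute}
P\nabla S=\nabla PS+\nabla(a(v))*\nabla^2S+a(v)*(\mathrm{Rm}*\nabla S+\nabla\mathrm{Rm}*S) .
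\end{equation}
For a smooth function $\Phi$ of $v$, the chain rule reads $\nabla(\Phi(v))=\Phi_1(v)+\Phi_2(v)*\nabla v$, with $\Phi_1$ and $\Phi_2$ smooth. We claim that $P\nabla^kv$ is a finite sum of terms
\begin{equation}\label{terms}
\Phi(v)*\nabla^{j_1}v*\cdots*\nabla^{j_r}v,\qquad r\ge0,\quad 1\le j_i\le k+1,\quad\sum_i j_i\le k+2 ,
\end{equation}
with smooth functions $\Phi$ that do not depend on the solution. For $k=0$, use $Pu=b(v)$ and \eqref{commute} with $S=u$, noting that $\nabla^2u$ is a component of $\nabla v$. To pass from $k$ to $k+1$, use \eqref{commute} with $S=\nabla^kv$.

Let $k=0$. The sum of the terms with $r=0$ is a smooth function of $v$. It vanishes at $v=0$, because $u\equiv0$ is a solution. Therefore
\[
|Pv|\le C\big(|v|+|\nabla v|+|\nabla v|^2\big) .
\]
By \eqref{square}, $Pz_0\le Cz_0+C\sqrt{z_0z_1}+(C\dt-\frac32)z_1$. This gives \eqref{z0} once $C\dt\le\frac14$.

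For $k=1$, \eqref{terms} gives
\[
|P\nabla v|\le C\big(1+|\nabla v|^3+(1+|\nabla v|)|\nabla^2v|\big) .
\]
For $k\ge2$, a factor $\nabla^{k+1}v$ in \eqref{terms} is accompanied by at most one factor $\nabla v$, and $\nabla^kv$ occurs at most twice since $3k>k+2$. So
\[
|P\nabla^kv|\le C_{k,\mu}\big(1+|\nabla^kv|^2+|\nabla^{k+1}v|\big) .
\]
Now \eqref{z1} and \eqref{zk} follow from \eqref{square} and Young's inequality.
\end{proof}

\subsection{Bounds of all orders}

\begin{lem}\label{quotient}
Let $h,z\ge0$ be smooth functions on $\hS\times[0,T)$. Suppose that, for constants $\mu,\Lambda>0$,
\[
h\le\mu,\qquad Ph\le\Lambda-z,\qquad Pz\le\Lambda+\frac{z^2}{4\mu} .
\]
Then $z\le C_{\mu,\Lambda}\big(1+\min\{\|z(0)\|,\,t^{-1}\}\big)$.
\end{lem}

\begin{proof}
Put $\eta=2\mu-h\in[\mu,2\mu]$ and $f=z/\eta$. At a spatial critical point of $f$,
\[
\eta\,Pf=Pz+f\,Ph\le\Lambda+\frac{\eta^2f^2}{4\mu}+f(\Lambda-\eta f)\le\Lambda(1+f)-\tfrac12\eta f^2 .
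\]
So there is $A=A(\mu,\Lambda)>0$ such that $Pf\le-f^2/4$ at any such point with $f\ge A$. Define $s>0$ by $4/s=1+\|f(0)\|$, and let $\phi(t)=A+4/(t+s)$. Then $f<\phi$ at $t=0$, and $\phi'>-\phi^2/4$. At a first point where $f=\phi$, we would have $\nabla f=0$ and $\phi'\le Pf\le-\phi^2/4$, which is impossible. Hence $z\le2\mu\phi$.
\end{proof}

\begin{prop}\label{regularity}
Fix a sufficiently small $\dt>0$. Given an initial section with $|v|<\dt$, let $[0,T)$ be the maximal interval on which \eqref{flow} has a smooth solution with $|v|<\dt$. Then:
\begin{enumerate}
\item[(i)] $\|\nabla v(t)\|\le C\big(1+\min\{\|\nabla v(0)\|,\,t^{-1/2}\}\big)$ for $0<t<T$;
\item[(ii)] if $\sup_{t<T}\|v(t)\|<\dt$, then $T=\infty$;
\item[(iii)] $\|\nabla^ku(t)\|\le c_k\|u(t)\|^{2^{-k}}$ for all $k\ge1$ and $1\le t<T$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\dt$ as in Lemma \ref{derivative}, with $4C_1\dt^2\le1$. By \eqref{z0} and \eqref{z1}, Lemma \ref{quotient} applies to $h=z_0$, $z=z_1$ and $\mu=\dt^2$. This proves (i).

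We claim that for all $k\ge1$ and $\tau>0$,
\begin{equation}\label{allk}
z_k\le C_{k,\tau}\qquad\text{for }\tau\le t<T .
\end{equation}
The case $k=1$ follows from (i). For $k\ge2$, induction gives $z_1,\dots,z_{k-1}\le\mu$ on $[\tau/2,T)$, with $\mu=\mu(k,\tau)$. On this interval, \eqref{z1} and \eqref{zk} give
\[
Pz_{k-1}\le\Lambda-z_k\qquad\text{and}\qquad Pz_k\le\Lambda+\frac{z_k^2}{4\mu}
\]
for some $\Lambda=\Lambda(k,\tau)$. No smallness of $\mu$ is needed here, since the exponent in \eqref{zk} is less than $2$. Lemma \ref{quotient}, started at time $\tau/2$, proves \eqref{allk}.

If $T<\infty$, then \eqref{allk} and \eqref{flow} bound all space and time derivatives of $u$ on $[T/2,T)$. So $u$ extends smoothly to $t=T$. Under the hypothesis of (ii), short-time existence continues it past $T$ with $|v|<\dt$, contradicting maximality.

For (iii), let $S$ be a tensor on $\hS$ and $e$ a unit tangent vector. Taylor's theorem, in a parallel frame along the geodesic with direction $e$, gives $|\nabla_eS|\le\frac2\ell\|S\|+\frac\ell2\|\nabla^2S\|$ for every $\ell>0$. Optimizing in $\ell$ yields Landau's inequality $\|\nabla S\|^2\le4n\|S\|\,\|\nabla^2S\|$. Apply it to $S=u,\nabla u,\nabla^2u,\dots$ in turn, and bound $\|\nabla^2S\|$ by \eqref{allk} with $\tau=1$.
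\end{proof}

\section{Stability under the mean curvature flow}

\subsection{Proof of Theorem B}

\begin{thm}[Theorem B]\label{longtime}
Let $\Sm^n\subset(M,g)$ be a compact, oriented, strongly stable minimal submanifold. There are constants $\kp,c>0$, depending only on $M$ and $\Sm$, for which the following holds. If a compact oriented submanifold $\Gm^n\subset U_\vep$ satisfies
\[
\sup_\Gm\,(1-*\Om+\psi)<\kp ,
\]
then its mean curvature flow $\Gm_t$ exists for all $t>0$, and the second fundamental form $\II^t$ of $\Gm_t$ obeys
\begin{equation}\label{curvature}
\sup_{\Gm_t}|\II^t|\le c\,\Big(1+\min\Big\{\sup_\Gm|\II^0|,\ t^{-1/2}\Big\}\Big) .
\end{equation}
Moreover, $\Gm_t$ converges smoothly to $\Sm$: it is the graph of a section $u(t)$ over a fixed finite cover of $\Sm$, and $u(t)\to0$ exponentially in every $\CC^k$ norm.
\end{thm}

\begin{proof}
Fix $\dt$ small enough for Lemma \ref{convex}, Lemma \ref{derivative} and Proposition \ref{regularity}, and let $K=(C_0+1)/c_0$. By Lemma \ref{graph}, we can choose $\kp$ so that $\Gm$ is a graph with $(1+K)\|v(0)\|^2\le\dt^2/4$. Let $[0,T)$ be as in Proposition \ref{regularity}. By Lemma \ref{convex} and \eqref{z0}, the function $w=|v|^2+K|u|^2$ satisfies
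\[
Pw\le(C_0-Kc_0)|v|^2=-|v|^2\le-\frac{w}{1+K} .
\]
The maximum principle gives
\[
\|v(t)\|^2\le\|w(t)\|\le\frac{\dt^2}{4}\,e^{-t/(1+K)}\qquad\text{for }0\le t<T .
\]
Thus $T=\infty$ by Proposition \ref{regularity}(ii), and all derivatives of $u$ decay exponentially by (iii). Finally, \eqref{second} shows that $1+|\II^t|$ and $1+|\nabla v|$ are uniformly comparable, so \eqref{curvature} follows from (i).
\end{proof}

\begin{rmk}
In \cite[Theorem 6.2]{TW} the curvature bound is written as $|\II^t|\le c$ for $t>0$. Closeness in $\CC^1$ does not control $\II^0$, so that constant must either depend on $\Gm$ or be used only away from $t=0$. The estimate \eqref{curvature} contains both readings.
\end{rmk}

\subsection{With strict stability only}\label{sec_strict}

Call $\Sm$ \emph{strictly stable} if all eigenvalues of $J$ are positive. This is not enough for Theorems \ref{uniqueness} and \ref{longtime}. In the flat M\"obius band $\mathbb{R}^2/\big((x,y)\sim(x+1,-y)\big)$, the circle $\{y=0\}$ is strictly stable, since $J=-d^2/dx^2$ acts on antiperiodic functions. Yet each curve $\{|y|=s\}$ with $s>0$ is a closed geodesic with $*\Om=1$ and $\psi=s^2$. These curves have two sheets. For one sheet, Proposition \ref{regularity} lowers the $H^r$ hypothesis of \cite{Naito} to $\CC^1$.

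\begin{thm}
Let $\Sm$ be a compact, strictly stable minimal submanifold. If a smooth section of $N$ over $\Sm$ itself is small enough in $\CC^1$, then the mean curvature flow of its graph exists for all time and converges to $\Sm$ exponentially in every $\CC^k$ norm.
\end{thm}

\begin{proof}
Let $\dt$ and $T$ be as in Proposition \ref{regularity}. Since $J$ is positive and $Q$ is bounded, $\int_\Sm\ip{Ju}{u}\ge2\lambda\int_\Sm|v|^2$ for some $\lambda>0$. Lemma \ref{equation} gives $|\pl_tu+Ju|\le C|v|\,\|u\|_{\CC^2}$. Hence
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\int_\Sm|u|^2\le\big(C\|u\|_{\CC^2}-2\lambda\big)\int_\Sm|v|^2 .
\end{equation}
As $|\nabla u|\le1$, we have $\|u\|^{n+2}\le C'\int_\Sm|u|^2$. By Proposition \ref{regularity}(iii), there is then $\rho>0$ with the following property: at any time $t\in[1,T)$ with $\|u\|_{L^2}\le\rho$, we have $\|v\|\le\dt/2$ and $C\|u\|_{\CC^2}\le\lambda$.

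By \eqref{z0}, $\|v(t)\|^2\le e^{C_0t}\|v(0)\|^2$. If $\|v(0)\|$ is small enough, this and Proposition \ref{regularity}(ii) show that $T>1$, that $\|v\|\le\dt/2$ on $[0,1]$, and that $\|u(1)\|_{L^2}<\rho$. By \eqref{energy} and continuity, $\|u(t)\|_{L^2}\le\rho\,e^{-\lambda(t-1)}$ on $[1,T)$. So $\|v\|\le\dt/2$ on $[0,T)$, and parts (ii) and (iii) of Proposition \ref{regularity} finish the proof.
\end{proof}

\end{document}
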